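\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[Optimal testing of the Mittag-Leffler waiting-time distribution]
{Optimal testing of the Mittag-Leffler waiting-time distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mittag-Leffler waiting-time law of the Continuous Time Random Walk
(CTRW) was fitted to LIFFE bond futures by Raberto \etal \cite{RSGM}. We
determine how well this law can be tested against all other completely
monotone memory kernels. With $n$ waiting times, the smallest squared
Hellinger distance that can be detected uniformly is of order $\log n/n$.
We find the exact limiting minimax power, for exact and for rounded waiting
times, and a test which attains it when index and scale are unknown.
\end{abstract}

\maketitle

\section{Introduction}

Trades occur at random times, and in the CTRW description of a market
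\cite{SGM00,MRGS00} the law of the {\it waiting time} between them fixes
the memory of the price dynamics. A power-law memory corresponds to a
Mittag-Leffler survival probability \cite{HA95}. Raberto \etal \cite{RSGM}
fitted this function to two series of bond futures, finding an index
$\beta=0.96$ and a reduced chi-square of about $0.2$. That statistic is
built from several hundred strongly dependent values of a cumulative
distribution. It gives no significance level, and does not say which other
memory kernels the data could have excluded.

Later work supplied estimators of the two parameters
\cite{Koz01,CUW10,Dhull26}, considered general mixtures of exponentials as
waiting-time laws \cite{PS07}, and rejected power-law tails for some stocks
\cite{PS08}. The closest results on optimal testing come from nonparametric
statistics. Exact minimax power is known for smooth and analytic signals in
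Gaussian noise \cite{Erm90,IS03}. Separation rates are known for parametric
families of densities on an interval \cite{Pou02} and for a simple
hypothesis in a convolution model \cite{But07}, both in an $L^2$ distance.
For a given H\"older density, possibly heavy-tailed, optimal rates are
known up to constants \cite{BW19,CC21}. Chan \etal \cite{CLTY} treat the
complementary question of whether a density is completely monotone at all.
To our knowledge, neither the optimal rate nor the optimal power was known
for the Mittag-Leffler hypothesis. Here we obtain both, with no assumption
on the smoothness or the tails of the competing mixing distribution.

Section 2 recalls the model and collects the tools. In Section 3 we state
and prove the result, and compare it with tests based on the survival
curve. Section 4 contains the conclusions.

\section{Theory summary}

Let $\tau_1,\dots,\tau_n$ be i.i.d.\ waiting times with survival
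probability $\Psi$. The memory kernel $\Phi$ of the CTRW master equation is
determined in Laplace space by \cite{MRGS00}:
\begin{equation}
1/\widetilde\Psi(s)=s+1/\widetilde\Phi(s). \label{kernel}
\end{equation}
The kernel $\Phi(t)=(\gamma t)^{-\beta}/\Gamma(1-\beta)$ gives the
hypothesis to be tested:
\begin{equation}
\Psi(\tau)=\Psi_\vartheta(\tau)=E_\beta[-(\gamma\tau)^\beta],
\qquad \vartheta=(\beta,\gamma)\in\Theta, \label{null}
\end{equation}
where $\Theta$ is any fixed compact rectangle in $(0,1)\times(0,\infty)$.
The alternatives form the class ${\cal C}$ of all mixtures of exponentials:
\begin{equation}
\Psi(\tau)=\int\exp(-\tau e^{-u})\,\mu(du),
\end{equation}
where the {\it spectrum} $\mu$ is an arbitrary probability measure on
$\mathbb{R}$. By (\ref{kernel}) and the reciprocity between Stieltjes and
complete Bernstein functions, these are the laws on $(0,\infty)$ whose
kernel is completely monotone, apart from a possible Dirac mass at zero
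\cite{Koc11,SSV}. Markovian, tempered and distributed-order kernels are
thus included.

We consider two observation schemes. In the {\it exact scheme} the $\tau_i$
are recorded. In the {\it clock scheme} only the integers
$\lceil\tau_i\rceil$ are recorded, the time unit being the resolution of
the clock. In each scheme, $H(\Psi,\Psi')$ is the Hellinger distance
between the laws of one recorded value, normalized as
$H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$. Below, $C$ denotes constants
independent of $n$, $\vartheta$ and $\Psi$, and $\asymp$ means equality up
to such factors. The norm of $L^2(\mathbb{R})$ is $\|\cdot\|$, and
$\widehat g(\omega)=\int e^{i\omega y}g(y)\,dy$.

The density of $y=\log\tau$ is the convolution $q=K*\mu$, where
$K(y)=\exp(y-e^y)$ and $\widehat K(\omega)=\Gamma(1+i\omega)$. From the
form of $K$, the function $e^{-y}q(y)$ is decreasing, $q\le1/e$, and $q$
extends analytically to a strip, with:
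\begin{equation}
|q(y+i\sigma)|\le\frac{q(y+\log\cos\sigma)}{\cos\sigma},
\qquad|\sigma|<\pi/2. \label{strip}
\end{equation}
Under (\ref{null}) we write $q=f_\vartheta$. The spectrum then has the
density \cite{GM97}:
\begin{equation}
m_\vartheta(u)=\frac{1}{2\pi}\,
\frac{\sin\pi\beta}{\cosh[\beta(u+\log\gamma)]+\cos\pi\beta}.
\end{equation}
For $p=1,2$ we have:
\begin{equation}
\fl f_\vartheta(y)\asymp m_\vartheta(y)\asymp e^{-\beta|y|},\qquad
|\partial_y^pf_\vartheta|\le Cf_\vartheta,\qquad
|\partial_\vartheta^pf_\vartheta|\le C(1+|y|)^pf_\vartheta. \label{reg}
\end{equation}
These bounds are immediate for $m_\vartheta$. They pass to $f_\vartheta$
because $\int K(y)(1+|y|)^2e^{\beta|y|}dy$ is bounded on $\Theta$.

The parameters are determined stably by the values of $\Psi_\vartheta$ at
the positive integers $l$:
\begin{equation}
|\vartheta-\vartheta'|\le C\sup_l|\Psi_\vartheta(l)-\Psi_{\vartheta'}(l)|
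\le CH(\Psi_\vartheta,\Psi_{\vartheta'}). \label{ident}
\end{equation}
The second inequality holds because the event $\tau>l$ is observable in
both schemes. For the first, write
$\Psi_\vartheta(e^y)=\int\exp(-e^{-u})m_\vartheta(y+u)\,du$. Here
$\partial_\beta\log m_\vartheta(u)=-|u|+O(1)$, while
$\partial_\gamma\log m_\vartheta(u)$ is bounded and tends to
$-\beta/\gamma$ as $u\to\infty$. Dominated convergence gives, for
$\tau\to\infty$:
\[
\fl \Psi_\vartheta\sim\frac{(\gamma\tau)^{-\beta}}{\Gamma(1-\beta)},\qquad
\partial_\beta\log\Psi_\vartheta=-\log\tau+O(1),\qquad
\partial_\gamma\log\Psi_\vartheta\to-\beta/\gamma.
\]
So the sequence $\Psi_\vartheta(l)$ determines $\vartheta$, and its
derivative in a nonzero direction cannot vanish for all $l$. If the first
inequality failed along a sequence of pairs, a convergent subsequence would
contradict one of these two facts.

We shall use the local cosine functions of Coifman and Meyer \cite{CM91}:
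\begin{equation}
\phi_{jk}(y)=\sqrt2\,b(y-j)\cos[\omega_k(y-j)],\qquad
\omega_k=\pi(k+1/2),
\end{equation}
where $b(y)=\sin[\pi(y+1/2)/2]$ on $[-1/2,3/2]$ and $b=0$ elsewhere. For
$j\in\mathbb{Z}$ and $k\ge0$ they form an orthonormal basis of
$L^2(\mathbb{R})$.

Finally, we need a chi-square approximation. Let $Y_1,\dots,Y_n$ be i.i.d.,
let $G$ take values in $\mathbb{R}^N$, and put
$W=n^{-1/2}\sum_i[G(Y_i)-{\rm E}G]$. All these objects may depend on $n$.
Suppose that $N\to\infty$ and:
\begin{equation}
N\,\|{\rm E}\,GG^{\rm T}-I\|_{\rm op}\to0,\qquad
N^{5/4}n^{-1/2}\sup|G|\to0. \label{cond}
\end{equation}
Then, for any deterministic vectors $a$:
\begin{equation}
|a+W|^2=N+\sqrt{2N}\,\zeta+|a|^2+O_P(1+|a|), \label{clt}
\end{equation}
where $\zeta$ is asymptotically standard normal. To see this, project $G$
on a hyperplane orthogonal to ${\rm E}G$. The projection is centred and has
covariance $I+o(1/N)$. By Bentkus's theorem \cite{Ben03}, the normal
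approximation to a normalized sum of $n$ i.i.d.\ standardized vectors $X$,
in dimension at most $N$, has error at most
$CN^{1/4}n^{-1/2}{\rm E}|X|^3$ on convex sets. Here
${\rm E}|X|^3\le CN\sup|G|$, so the projection of $W$ has squared length
$N+\sqrt{2N}\zeta$. The remaining coordinate of $W$ is $O_P(1)$, and
$a\cdot W=O_P(|a|)$.

\section{Statistical analysis}

Put $\kappa=2$ in the exact scheme and $\kappa=1$ in the clock scheme. Let
${\cal N}$ be the standard normal distribution function, with
${\cal N}(z_\alpha)=1-\alpha$. The alternatives separated from the whole
Mittag-Leffler family are:
\begin{equation}
{\cal C}_n(c)=\Big\{\Psi\in{\cal C}:\ \inf_{\vartheta\in\Theta}
\sqrt\beta\,H^2(\Psi,\Psi_\vartheta)\ge c\,\frac{\log n}{n}\Big\}.
\end{equation}

\noindent{\bf Theorem.} {\it Let $0<\alpha<1$, and consider either scheme.

(i) The test (\ref{test}) below rejects with probability tending to
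$\alpha$, uniformly under (\ref{null}). For every $c>0$ it satisfies:
\begin{equation}
\liminf_{n\to\infty}\ \inf_{\Psi\in{\cal C}_n(c)}P_\Psi({\rm reject})
\ge{\cal N}\Big(\frac{4\pi c}{\sqrt\kappa}-z_\alpha\Big). \label{upper}
\end{equation}

(ii) If a sequence of tests, possibly randomized, has asymptotic level at
most $\alpha$ at even one $\vartheta\in\Theta$, then for every $c>0$:
\begin{equation}
\limsup_{n\to\infty}\ \inf_{\Psi\in{\cal C}_n(c)}P_\Psi({\rm reject})
\le{\cal N}\Big(\frac{4\pi c}{\sqrt\kappa}-z_\alpha\Big). \label{lower}
\end{equation}}

The constant comes from an effective number of degrees of freedom:
\begin{equation}
d=\frac{\kappa(\log n)^2}{2\pi^2\beta}. \label{dof}
\end{equation}
Informally, a ripple of frequency $\omega$ in the spectrum is damped in
energy by about $e^{-\pi|\omega|}$, as is familiar from Laplace inversion
\cite{MP78}. Near the point $y$ it is probed by about $ne^{-\beta|y|}$
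observations. It is therefore visible when
$\beta|y|+\pi|\omega|<\log n$, and a clock hides the half $y<0$. The
visible area divided by $2\pi$ is $d$. We now turn to the proof.

\subsection{The test}

We set aside the first $\lceil n/\sqrt{\log n}\,\rceil$ observations. We
choose $\vartheta\in\Theta$ to minimize the largest difference, over the
integers, between $\Psi_\vartheta$ and their empirical survival function.
If (\ref{null}) holds with parameter $\vartheta_0$, then (\ref{ident}) and
the Dvoretzky--Kiefer--Wolfowitz inequality give, uniformly in
$\vartheta_0$:
\begin{equation}
|\vartheta-\vartheta_0|^2=O_P(\sqrt{\log n}/n). \label{pilot}
\end{equation}
In the proof of (i) we condition on this fit and write $f=f_\vartheta$. We
also let $n$ denote the number of remaining observations, which changes
$\log n/n$ by a factor $1+o(1)$.

In the exact scheme put $Y_i=\log\tau_i$, and let ${\cal A}$ be the
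identity. In the clock scheme, if $\lceil\tau_i\rceil=l$, draw $Y_i$ from
$f$ conditioned on the cell $(\log(l-1),\log l]$, and let ${\cal A}$ be
conditional expectation under $f$ given the cell. For a function $g$ write
$\bar g=f{\cal A}(g/f)$. In both schemes the $Y_i$ have density $\bar q$,
and $H(\Psi,\Psi')=\|\sqrt{\bar q}-\sqrt{\bar q'}\|$.

We set $v=f+1/n$ and:
\begin{eqnarray*}
L=\log n,\qquad R=(\log L)^2,\qquad L_j=L-\beta|j|,\\
J=\lfloor L/\beta\rfloor,\qquad j_1=\lceil L^{2/3}\rceil,\qquad
k_j=\lceil(L_j+R)/\pi^2\rceil.
\end{eqnarray*}
Note that $e^{-R}$ is smaller than any power of $1/L$. Let
${\cal J}=\{-J,\dots,J\}$ in the exact scheme and
${\cal J}=\{j_1,\dots,J\}$ in the clock scheme. For $j\in{\cal J}$ we have
$nv(j)\asymp nf(j)\asymp e^{L_j}$. Following the idea of Neyman's smooth
test \cite{Ney37}, we form the components:
\begin{equation}
\fl Z_{jk}=\frac1{\sqrt n}\sum_{i=1}^n
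\Big[\frac{\phi_{jk}(Y_i)}{\sqrt{v(Y_i)}}
-\int\frac{\phi_{jk}f}{\sqrt v}\Big],\qquad j\in{\cal J},\quad 0\le k<k_j.
\end{equation}
The {\it central} statistic $T_c$ is the sum of the $Z_{jk}^2$ with
$L_j\ge R$. It has $N_c=d\,(1+o(1))$ terms. The {\it edge} statistic $T_e$
is the sum of the other $N_e=O(R^2)$ squares.

The clock scheme also needs a {\it bulk} statistic for the cells
$l<4^{j_1}$. Let $n_l$ be their counts, and let $p_l\ge n^{-o(1)}$ be their
probabilities under $f$. Consider the space of vectors
$(P(l)/\sqrt{p_l})_l$, where $P$ is a polynomial of degree at most $5L$ on
each range $2^i\le l<2^{i+1}$. Its dimension $N_b$ tends to infinity and is
$O(L^{5/3})$. Let $T_b$ be the squared length of the orthogonal projection
on this space of the Pearson residuals $(n_l-np_l)/\sqrt{np_l}$. In the
exact scheme put $T_b=N_b=0$.

Lastly, let $M$ count the observations with $|Y_i|>J-4$. We reject
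(\ref{null}) if at least one of the following holds:
\begin{equation}
\fl T_c>N_c+z_\alpha\sqrt{2N_c},\qquad T_e>L^{9/10},\qquad
T_b>N_b+L^{9/10},\qquad M>L^{1/5}. \label{test}
\end{equation}

\subsection{Approximation of the alternatives}

For $\Psi\in{\cal C}$ put:
\[
r=q-f,\qquad h=(\bar q-f)/\sqrt v,\qquad S^2=n\|h\|^2.
\]
Each of $T_c,T_e,T_b$ has the form $|a+W|^2$, with $W$ a centred sum. We
call the respective values of $|a|$ the signals $S_c,S_e,S_b$. In
particular, ${\rm E}Z_{jk}=\sqrt n\langle h,\phi_{jk}\rangle$. The main
step is to show that, uniformly in $\Psi$ and $\vartheta$, these signals
account for the discrepancy $S$:
\begin{equation}
S^2\le(1+o(1))(S_c^2+S_e^2+S_b^2)+C[1+({\rm E}M)^2]. \label{capture}
\end{equation}

{\it A pointwise bound.} Since $e^{-y}q(y)$ decreases,
$q(y)\le e\int_{y-1}^yq$. Moreover, $q$ and $\bar q$ give equal mass to
each cell. With (\ref{reg}), the Cauchy--Schwarz inequality and $1/n\le v$,
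this gives:
\begin{equation}
q(y)+\bar q(y)\le C\int_{y-3}^{y+3}\bar q\le C(1+S)v(y). \label{point}
\end{equation}
This holds for all $y$ in the exact scheme, and for $y\ge3$ in the clock
scheme. In the latter, $\bar q\le Cf$ for $y<3$, because the cells
concerned have $p_l\asymp1$. It follows that:
\begin{equation}
n\int_{|y|\ge J-1}h^2\le n^2\int_{|y|\ge J-1}(\bar q^2+f^2)
\le C[1+({\rm E}M)^2]. \label{far}
\end{equation}

{\it The effect of rounding.} Put $U=\mathbb{R}$ in the exact scheme. In
the clock scheme let $U$ be the union of the blocks
$(i\log2,(i+1)\log2]$ with $j_1\le i\le4J$. Then:
\begin{equation}
n\int_U\frac{(r-\bar r)^2}{v}=o(1)(1+S^2),\qquad
n\int_U\frac{r^2}{v}\le C(1+S^2). \label{round}
\end{equation}
Only the clock scheme needs an argument. By (\ref{strip}), $|r|\le2$ on
$|{\rm Im}\,y|\le1$. On each block, $r$ therefore differs by $O(n^{-3})$
from its Taylor polynomial $P$ of degree $\lfloor5L\rfloor$ at the
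midpoint. A block is a union of cells of length at most $2^{-j_1}$. In the
$L^2$ norm of the block, Poincar\'e's inequality on each cell and Markov's
inequality $\|P'\|\le C(\deg P)^2\|P\|$ \cite{HST37} give
$\|P-\bar P\|\le CL^22^{-j_1}\|P\|$. The map $g\mapsto\bar g$ is uniformly
bounded in this norm, so:
\[
\|r-\bar r\|\le CL^22^{-j_1}\|r\|+Cn^{-3}.
\]
By the triangle inequality we may replace $\|r\|$ on the right by
$\|\bar r\|$. Now $v\ge1/n$ varies by a bounded factor on each block, and
summation over the $O(L)$ blocks proves (\ref{round}).

{\it The bulk cells.} In the clock scheme let $Q_l$ be the true cell
probabilities. The integral of $h^2$ over a bulk cell is at most
$(Q_l-p_l)^2/p_l$, and at least a constant times this number. Furthermore,
$Q_l-p_l$ is the value at $t=l$ of
$(\Psi-\Psi_\vartheta)(t-1)-(\Psi-\Psi_\vartheta)(t)$. This function is
analytic and bounded by $4$ for ${\rm Re}\,t>1$. For $i\ge1$, expand it in
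the disc of centre $3\cdot2^{i-1}$ and radius $2^i$. Its Taylor polynomial
of degree $\lfloor5L\rfloor$ has error $O(n^{-3})$ on
$2^i\le l<2^{i+1}$, and the range $i=0$ is a single point. Hence the
projection defining $T_b$ loses $o(1)$ of the squared signal, and:
\begin{equation}
\fl n\int_{y\le j_1+1}h^2\le S_b^2+1,\qquad S_b\le CS,\qquad
\max_{l<4^{j_1}}|Q_l/p_l-1|\le Sn^{-1/2+o(1)}. \label{bulk}
\end{equation}

{\it The omitted frequencies.} We claim that:
\begin{equation}
n\sum_{j\in{\cal J}}\sum_{k\ge k_j}\langle h,\phi_{jk}\rangle^2
=o(1)(1+S^2). \label{omit}
\end{equation}
By (\ref{round}) and Bessel's inequality we may replace $h$ by $r/\sqrt v$.
Put $r_j(y)=e^{-(y-j)^2}r(y)$ and $\sigma=\pi/2-1/L$, so that
$\cos\sigma\ge1/(2L)$. By (\ref{strip}), (\ref{reg}) and (\ref{point}),
$|r(y\pm i\sigma)|$ is at most $CL^2(1+S)v(y)$ on $U$, and at most $2L$
everywhere. Points outside $U$ are at distance at least $j_1/4$ from
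${\cal J}$, so the Gaussian factor makes their contribution smaller than
any power of $1/n$. Plancherel's formula on the lines
${\rm Im}\,y=\pm\sigma$, and (\ref{round}), give respectively:
\begin{equation}
\fl \int e^{2\sigma|\omega|}|\widehat r_j(\omega)|^2d\omega
\le CL^4(1+S)^2v(j)^2,\qquad
n\sum_{j\in{\cal J}}\frac{\|r_j\|^2}{v(j)}\le C(1+S^2). \label{two}
\end{equation}
The coefficients to be bounded are:
\[
\fl \langle r/\sqrt v,\phi_{jk}\rangle
=\int r_j(y)B_j(y)\cos[\omega_k(y-j)]\,dy,\qquad
B_j(y)=\frac{\sqrt2\,b(y-j)e^{(y-j)^2}}{\sqrt{v(y)}}.
\]
Split $r_j$ into its parts with frequencies $|\omega|$ above and below
$\Omega_j=(L_j+R/2)/\pi$.

Since $e^{-2\sigma\Omega_j}\le Ce^{-L_j-R/2}$, the upper part has squared
norm at most $CL^4e^{-R/2}(1+S)^2v(j)/n$. By Bessel's inequality for each
$j$, the upper parts contribute at most $CL^5e^{-R/2}(1+S)^2$ to
(\ref{omit}).

For the lower part, note that $B_j$ is continuous and compactly supported,
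and that $B_j'$ has total variation at most $Cv(j)^{-1/2}$. Thus
$|\widehat B_j(\omega)|\le Cv(j)^{-1/2}(1+|\omega|)^{-2}$. By
Cauchy--Schwarz, the square of the $k$th coefficient of the lower part is
at most $C\|r_j\|^2v(j)^{-1}(\omega_k-\Omega_j)^{-3}$. Here
$\omega_k-\Omega_j\ge R/(2\pi)+\pi(k-k_j)$. By (\ref{two}), the lower parts
contribute at most $CR^{-2}(1+S^2)$. This proves (\ref{omit}).

Now expand $S^2$ by Parseval's identity. The terms with $|j|>J$ are bounded
by (\ref{far}). In the clock scheme, those with $j<j_1$ are bounded by
(\ref{bulk}). The rest are the terms of $S_c^2$, $S_e^2$ and (\ref{omit}).
This proves (\ref{capture}).

\subsection{Level and power}

By (\ref{point}) and (\ref{bulk}), the noise in each statistic satisfies:
\begin{equation}
{\rm E}|W|^2\le C(1+S)N,\qquad N=N_c,\ N_e,\ N_b. \label{noise}
\end{equation}
If $S^2\le L^5$, the expansion (\ref{clt}) applies to $T_c$. Indeed, the
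central functions $G=(\phi_{jk}/\sqrt v)$ satisfy
$\sup|G|^2\le CnLe^{-R}$. For any combination $\phi$ of the central
$\phi_{jk}$ with $\|\phi\|=1$:
\[
\Big|\int\phi^2\frac{\bar q}{v}-1\Big|
\le\sup|G|\,\|h\|+Ce^{-R}\le CL^3e^{-R/2},
\]
so (\ref{cond}) holds. In the clock scheme (\ref{cond}) holds for $T_b$ as
well, by (\ref{bulk}) and $\sup|G|\le\max_lp_l^{-1/2}=n^{o(1)}$.

Suppose first that $\Psi=\Psi_{\vartheta_0}$. By (\ref{pilot}) we may
assume $|\vartheta-\vartheta_0|^2\le L^{2/3}/n$. Jensen's inequality and
(\ref{reg}) then give:
\[
S^2\le n\int(f_{\vartheta_0}-f)^2/f\le CL^{2/3}.
\]
Also ${\rm E}M=O(1)$, because $(\beta-\beta_0)L\to0$. Consequently
$M=O_P(1)$, $T_e=O_P(L^{2/3})$ and $T_b-N_b=O_P(L^{5/6})$, while
$(T_c-N_c)/\sqrt{2N_c}$ is asymptotically standard normal. The level tends
to $\alpha$.

Next take arbitrary sequences $\Psi\in{\cal C}_n(c)$ and
$\vartheta\in\Theta$. By passing to subsequences it suffices to treat the
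following cases, in each of which the earlier ones are excluded.

(a) If ${\rm E}M\ge2L^{1/5}$, the binomial variable $M$ exceeds its
threshold with probability tending to one.

(b) If $S^2>L^5$, the total squared signal is at least $S^2/2$ by
(\ref{capture}). The total squared noise is $O_P(SL^2)=o_P(S^2)$ by
(\ref{noise}). The thresholds add up to $O(L^2)$, so the power tends to one.

(c) If $S_c^2/L\to\infty$ or $S_b^2\ge2L^{9/10}$, the power tends to one by
(\ref{clt}).

(d) If $S_c^2=O(L)$ and $S_e^2\ge2L^{9/10}$, then $S=O(\sqrt L+S_e)$ by
(\ref{capture}). Now (\ref{noise}) gives $T_e=S_e^2(1+o_P(1))$, and again
the power tends to one.

(e) In the remaining case $S_c^2=O(L)$, and $S^2=S_c^2+o(L)$ by
(\ref{capture}). Let $A$ be the union of the supports of the central
functions. For $y$ within distance $1$ of $A$, monotonicity and
(\ref{round}) give:
\[
q(y)\ge e^{-1/L}L\int_y^{y+1/L}q
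\ge f(y)\,[1-C/L-C(1+S)\sqrt L\,e^{-R/2}].
\]
So on $A$ we have $\bar q\ge(1-o(1))f$ and $v=(1+o(1))f$, whence
$4(\sqrt{\bar q}-\sqrt f)^2\le(1+o(1))h^2$. Outside $A$ we have
$n\int_{A^c}h^2\le S^2-S_c^2=o(L)$. For $|y|\le J$ we use
$(\sqrt{\bar q}-\sqrt f)^2\le Ch^2$, and the region $|y|>J$ contributes at
most ${\rm E}M+C=o(L)$ to $nH^2$. Altogether:
\[
S_c^2\ge4nH^2(\Psi,\Psi_\vartheta)-o(L)\ge(4c/\sqrt\beta-o(1))L.
\]
Since $\sqrt{2N_c}\sim\sqrt\kappa L/(\pi\sqrt\beta)$, the expansion
(\ref{clt}) gives the power stated in (\ref{upper}).

These bounds are uniform in $\vartheta$, so they can be averaged over the
preliminary fit. This proves (i).

\subsection{Optimality}

We now prove (ii), with $n$ again the full sample size. Fix the given
$\vartheta$, and write $f=f_\vartheta$ and $m=m_\vartheta$. As is customary
in minimax testing \cite{IS03}, we average the likelihood over many
alternatives. The difficulty is to find $d\,(1-o(1))$ directions in which
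$f$ can be perturbed while the spectrum stays positive.

{\it The directions.} Put $w=L^{3/4}$ and $\Omega'_j=L_j/\pi-w$. Let
${\cal I}$ consist of the pairs $(j,k)$ with $j\in{\cal J}$ and
$\omega_k\le\Omega'_j-w$. It has $d\,(1+o(1))$ elements. For these pairs
put $\eta_{jk}=\sqrt f\,\phi_{jk}$, and define real functions $\nu_{jk}$ by:
\begin{equation}
\fl \widehat\nu_{jk}(\omega)
=\frac{F_j(\omega)\,\widehat\eta_{jk}(\omega)}{\Gamma(1+i\omega)},\qquad
F_j(\omega)=\frac1{(1+e^{2(\omega-\Omega'_j)})(1+e^{-2(\omega+\Omega'_j)})}.
\end{equation}
These transforms are analytic for $|{\rm Im}\,\omega|<\pi/2$. For real
$\omega$ and $|\sigma|\le1$ we have:
\begin{eqnarray*}
|F_j(\omega+i\sigma)|\le C\min\{1,e^{-2(|\omega|-\Omega'_j)}\},\\
|1-F_j(\omega+i\sigma)|\le C\min\{1,e^{2(|\omega|-\Omega'_j)}\},\\
|\widehat\eta_{jk}(\omega+i\sigma)|
\le C\sqrt{f(j)}\,e^{-\sigma j}(1+||\omega|-\omega_k|)^{-2},\\
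|1/\Gamma(1-\sigma+i\omega)|\le C(1+|\omega|)^{1/2}e^{\pi|\omega|/2}.
\end{eqnarray*}
The first two bounds follow from $|1+z|\ge(1+|z|)\cos1$ for $|\arg z|\le2$.
The third is obtained as for $B_j$, and the fourth is Stirling's formula.
Shifting the Fourier inversion contour to $\sigma=\pm1$, and using
$2>\pi/2$, we get:
\begin{equation}
\fl |\nu_{jk}(u)|\le C\sqrt{Lf(j)}\,e^{\pi\Omega'_j/2}e^{-|u-j|}
\le C\sqrt{nL}\,e^{-\pi w/2}\,m(u). \label{nu}
\end{equation}
Next, $\eta_{jk}-K*\nu_{jk}$ has transform $(1-F_j)\widehat\eta_{jk}$, and
$1/f(y)\le Ce^{2|y-j|}/f(j)$. Apply Plancherel's formula on the lines
$\sigma=\pm1$. For $|\omega|\le\Omega'_j-w/2$ the factor $1-F_j$ is
$O(e^{-w})$, and elsewhere $|\omega|-\omega_k\ge w/2$. Hence:
\begin{equation}
\|(K*\nu_{jk})/\sqrt f-\phi_{jk}\|^2\le Cw^{-3}. \label{near}
\end{equation}
The sum of these errors over ${\cal I}$ is $O(L^{-1/4})$.

Consider the functions $g=(K*\nu)/f$ with $\nu=\sum\xi_{jk}\nu_{jk}$, and
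put $\phi=\sum\xi_{jk}\phi_{jk}$. By (\ref{near}),
$\|g\sqrt f-\phi\|=o(1)|\xi|$. The $g$ therefore form a space of dimension
$|{\cal I}|$. For large $n$, each $g$ with $\int g^2f=1$ satisfies:
\begin{equation}
\fl |\nu|\le\sqrt n\,e^{-w}m,\qquad|g|\le\sqrt n\,e^{-w},\qquad
\int({\cal A}g)^2f=1-o(1). \label{space}
\end{equation}
The first bound follows from (\ref{nu}) and $|\xi|=1+o(1)$, and the second
by convolution with $K$. The third is trivial in the exact scheme. In the
clock scheme, $|(\phi/\sqrt f)'|\le CL^{3/2}/\sqrt f$, and the cells
meeting the support of $\phi$ have length $O(e^{-j_1})$. So ${\cal A}$
changes $\phi/\sqrt f$, and hence $g$, by $o(1)$ in $L^2(f)$.

{\it The alternatives.} Impose the three linear conditions:
\begin{equation}
\int gf=0,\qquad\int({\cal A}g)\,\nabla_\vartheta f_\vartheta=0.
\label{orth}
\end{equation}
Let $G=(g_1,\dots,g_N)$ be an orthonormal basis in $L^2(f)$ of the
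resulting subspace, so that $N=d\,(1+o(1))$. Fix $c'>c$. For $a$ on the
sphere $|a|^2=4c'L/\sqrt\beta$ in $\mathbb{R}^N$, put:
\[
\rho=n^{-1/2}a\cdot G,\qquad q_a=f\,(1+\rho),\qquad
\varepsilon=|a|e^{-w}.
\]
By (\ref{space}), $|\rho|\le\varepsilon$ and $q_a=K*(m+\nu)$ with
$|\nu|\le\varepsilon m$. By (\ref{orth}), $\int\nu=0$. Thus $q_a$ defines a
law $\Psi_a\in{\cal C}$. All the estimates below are uniform in $a$.

We check that $\Psi_a\in{\cal C}_n(c)$ for large $n$. Otherwise
$\sqrt{\beta'}H^2(\Psi_a,\Psi_{\vartheta'})<cL/n$ for some $\vartheta'$.
Put $X=\sqrt{\bar q_a}-\sqrt f$ and
$X'=\sqrt{\bar f_{\vartheta'}}-\sqrt f$. By (\ref{space}):
\[
X=\frac12\sqrt f\,({\cal A}\rho)(1+O(\varepsilon)),\qquad
\|X\|^2=(1+o(1))\frac{c'L}{n\sqrt\beta}.
\]
Hence $\|X'\|^2=O(L/n)$, and $|\vartheta'-\vartheta|^2=O(L/n)$ by
(\ref{ident}). The identity $2\sqrt fX'=\bar f_{\vartheta'}-f-X'^2$ gives:
\[
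\langle X,X'\rangle=\frac14\int({\cal A}\rho)(f_{\vartheta'}-f)
+O(\varepsilon L/n)=O(\varepsilon L/n).
\]
In the last step the term linear in $\vartheta'-\vartheta$ vanishes by
(\ref{orth}), and the remainder is bounded by (\ref{reg}). Therefore
$\sqrt{\beta'}\|X-X'\|^2\ge(c'-o(1))L/n$, which is a contradiction.

{\it The power.} A test based on rounded data is also a test based on exact
data, so we may now suppose that $Y_i=\log\tau_i$ is observed. The
subscripts $0$ and $a$ refer to sampling from $f$ and $q_a$. Put
$Z=n^{-1/2}\sum_iG(Y_i)$ and:
\[
\Lambda_a=\prod_i[1+\rho(Y_i)],\qquad
\Lambda_a^*=\exp(a\cdot Z-|a|^2/2).
\]
Since $\int e^\rho f=1+|a|^2(1+O(\varepsilon))/(2n)$, we have
${\rm E}_0\Lambda_a^*\to1$. Under $q_a$, the sum $\sum_i\rho(Y_i)^2$ has
mean $|a|^2(1+O(\varepsilon))$ and variance $O(\varepsilon^2|a|^2)$.
Expanding the logarithm shows that $\Lambda_a^*/\Lambda_a\to1$ in
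probability under $q_a$. It follows that:
\begin{equation}
{\rm E}_0|\Lambda_a-\Lambda_a^*|
=2{\rm E}_a(1-\Lambda_a^*/\Lambda_a)_++{\rm E}_0\Lambda_a^*-1\to0.
\label{lr}
\end{equation}
The uniform average of $\Lambda_a^*$ over the sphere is an increasing
function of $|Z|$. Take $\alpha'\in(\alpha,1)$, and consider the test which
rejects when $|Z|^2>N+z_{\alpha'}\sqrt{2N}$. Condition (\ref{cond}) holds
under $f$ and under $q_a$, by (\ref{space}) and $|\rho|\le\varepsilon$.
Moreover ${\rm E}_aZ=a$. By (\ref{clt}), the level of this test tends to
$\alpha'$, and its power tends to
${\cal N}(4\pi c'/\sqrt\kappa-z_{\alpha'})$.

By the Neyman--Pearson lemma and (\ref{lr}), no test of asymptotic level at
most $\alpha$ has a larger limiting average power over the sphere. The
smallest power over ${\cal C}_n(c)$ is at most this average. Letting
$c'\downarrow c$ and $\alpha'\downarrow\alpha$ gives (\ref{lower}), and the
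theorem is proved.

\subsection{Comparison with fits of the survival curve}

The usual distances between survival curves miss the optimal rate by a
power of $n$. Let $\log n/n\ll\delta_n\ll n^{-1/2}$. Choose an integer $l$
such that $\Psi_{\vartheta'}(l)\le\delta_n/16$ throughout $\Theta$, and put:
\[
\Psi(\tau)=(1-\delta_n)\Psi_\vartheta(\tau)+\delta_ne^{-\tau/l}.
\]
The event $\tau>l$ shows that
$H^2(\Psi,\Psi_{\vartheta'})\ge\delta_n(e^{-1/2}-1/4)^2$ for all
$\vartheta'$. By (i), the test (\ref{test}) rejects with probability
tending to one.

On the other hand, a sample from $\Psi$ is obtained from a sample from
$\Psi_\vartheta$ by changing $O_P(n\delta_n)=o_P(\sqrt n)$ values. The two
empirical survival functions then differ uniformly by $o_P(n^{-1/2})$. The
Kolmogorov--Smirnov and Cram\'er--von Mises distances to the
Mittag-Leffler family, multiplied by $\sqrt n$, are thus within $o_P(1)$ of
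their values under the hypothesis.

\section{Conclusions and outlook}

The agreement reported in \cite{RSGM} can be assessed by a test of known
asymptotic level, whose worst-case power against completely monotone memory
kernels cannot be improved in the limit. The detection boundary is
$H^2\asymp\log n/n$, and ignorance of $\beta$ and $\gamma$ costs nothing to
first order. A clock of any fixed resolution halves the number of degrees
of freedom. For $\beta=0.96$ and the sample sizes of \cite{RSGM}, about
140,000 and 170,000, formula (\ref{dof}) with $\kappa=1$ gives values
between 7 and 8. The reduced chi-square in that paper used 494 and 442
points.

These values are only indicative, because the approximations improve slowly
with $n$ and are not uniform as $\beta\to1$. We have not reanalysed the
LIFFE data. Like \cite{RSGM}, we have assumed i.i.d.\ waiting times, and
our clock rounds the waiting times rather than the time stamps.
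Finite-sample calibration, dependent durations and trends in trading
activity remain to be studied.

\end{document}
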